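\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}\newcommand{\one}{\mathbf 1}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{df}[lem]{Definition}
\newtheorem{proposition}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\allowdisplaybreaks
\title{\bf The exact metric upper density of Birkhoff sums for functions of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how often the Birkhoff sum $S_N$ of a function of bounded variation over a typical circle rotation exceeds $\psi(\log N)$, where $\psi$ is non-decreasing and the starting point is arbitrary. If the function has a jump and $\sum 1/\psi(k)=\infty$, this happens on a set of upper density greater than $7/10$, and of upper density $1$ for all but finitely many starting points. The constant $7/10$ cannot be raised above $3/4$, and a jump is necessary. For piecewise H\"older functions with a jump, we determine the upper density exactly for every $\psi$. It depends on $\psi$ only through the supremum of the integers $r$ for which $\sum k^{r-1}/\psi(k)^r$ diverges.
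\end{abstract}

\section{Introduction and main results}

Let $f:\R\to\R$ be $1$-periodic and of bounded variation on $[0,1]$, and let $x\in\R$. We consider the Birkhoff sums
\[
S_N(f,\alpha,x):=\sum_{n=1}^N f(n\alpha+x)-N\int_0^1 f(y)\,\mathrm dy,
\]
where $f$ and $x$ are fixed and $\alpha$ is Lebesgue typical. Throughout, $\psi:[0,\infty)\to(0,\infty)$ is non-decreasing. Our aim is to find the upper densities of the sets
\begin{equation}\label{sets}
\{N\in\N: S_N(f,\alpha,x)\ge\psi(\log N)\},\qquad \{N\in\N: S_N(f,\alpha,x)\le-\psi(\log N)\}.
\end{equation}

This question comes from the theory of Sudler products, which correspond to the unbounded function $\log|2\sin\pi y|$ and $x=0$. There Lubinsky \cite{lub} found a Khintchine-type criterion for large values, and Borda \cite{borda} showed that both sets have positive upper density when $\sum1/\psi(k)=\infty$. Hauke \cite{hauke} obtained upper density $1$ for the second set and at least $1/2$ for the first, with equality if $\psi$ grows fast enough.

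For functions with jumps, the strongest result we know of is due to Fr\"uhwirth and Hauke \cite[Theorems 1 and 7]{FH}. They assume that $f$ is piecewise differentiable with $f'$ of bounded variation, that its finitely many jumps lie at rational points, and that $x\in\Q$. If $\sum1/\psi(k)=\infty$, they show that both sets in \eqref{sets} have positive upper density for almost every $\alpha$. They also give a sufficient condition for upper density $1$, show that it is not necessary, and give examples with upper density less than $1$. Their later paper \cite{FH2}, which sharpens work of Dolgopyat and Sarig \cite{DS}, admits irrational jumps and starting points but concerns the failure of temporal limit theorems.

We remove the hypotheses of rationality, smoothness and finiteness, and we compute the density.

\subsection{The exact upper density}

The answer is expressed through one invariant of $\psi$ and a sequence of invariants of $(f,x)$.

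\begin{df}[Order of divergence]
We put
\[
r(\psi):=\sup\Big\{r\in\{0,1,2,\dots\}:\ \sum_{k=1}^\infty\frac{k^{r-1}}{\psi(k)^r}=\infty\Big\}\in\{0,1,\dots,\infty\}.
\]
\end{df}

Thus $r(\psi)\ge1$ if and only if $\sum1/\psi(k)=\infty$. If $\psi(u)=u(\log u)^\kappa$ for large $u$, with $\kappa>0$, then $r(\psi)=\lfloor1/\kappa\rfloor$.

Write $\T=\R/\Z$, $s(y)=\{y\}-\frac12$ and $B(y)=\frac12\{y\}(1-\{y\})$. The jumps of $f$, seen from $x$, form the absolutely summable function
\[
J(\beta):=f(x+\beta+0)-f(x+\beta-0),\qquad\beta\in\T.
\]
We say that $f$ \emph{has a jump} if $J\not\equiv0$.

\begin{df}[Profiles and their densities]\label{defd}
For $n\in\Z$, let
\[
\Phi_n(t):=\sum_{\beta\in\T}J(\beta)\big(B(t-n\beta)-B(n\beta)\big).
\]
Let $U_1,U_2,\dots$ be independent and uniformly distributed on $[0,1)$. For $1\le r<\infty$, put
\[
d_r=d_r(f,x):=\sup\ \PP\Big[\sum_{i=1}^{r-1}\lambda_i\Phi_{n_i}(U_i)+\lambda_r\Phi_{n_r}(TU_r)>0\Big],
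\]
where the supremum is over all $\lambda_i\in\R$, $n_i\in\Z$ and $0<T\le1$. This sequence is non-decreasing. We set $d_0:=0$ and $d_\infty:=\lim_{r\to\infty}d_r$.
\end{df}

The function $f_c(y):=f(x+y+0)+\sum_\beta J(\beta)s(y-\beta)$ is continuous. We denote its modulus of continuity, which does not depend on $x$, by $\omega$.

\begin{thm}\label{main}
Let $f$ be $1$-periodic and of bounded variation, let $x\in\R$, let $\psi$ be non-decreasing and put $r=r(\psi)$. Then, for almost every $\alpha$, both sets in \eqref{sets} have upper density at least $d_r(f,x)$. If $r<\infty$ and
\begin{equation}\label{dini}
\sum_{k=1}^\infty\frac{\sqrt{\omega(e^{-k})}}{\psi(k)}<\infty,
\end{equation}
then, for almost every $\alpha$, both upper densities are equal to $d_r(f,x)$.
\end{thm}

Condition \eqref{dini} holds for every $f$ if $r(\psi)=0$. It holds for every $\psi$ if $f$ is piecewise H\"older continuous, and in particular for all functions in \cite[Theorem 1]{FH}. We will see that $d_\infty=1$ whenever $f$ has a jump, so equality then holds for $r=\infty$ as well.

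\begin{rem}\label{step}
For every $f$ and every $1\le r<\infty$, some $\psi$ with $r(\psi)=r$ satisfies \eqref{dini}, so the bound $d_r$ is always best possible. Indeed, take integers $k_n\ge2k_{n-1}$ and let $\psi(u)=n^{1/r}k_n$ for $k_{n-1}<u\le k_n$. For $m\ge1$, this range contributes $\asymp n^{-m/r}$ to $\sum k^{m-1}/\psi(k)^m$, so $r(\psi)=r$. Since $\omega(e^{-k})\to0$, condition \eqref{dini} holds if $k_n$ grows fast enough.

For rapidly growing $k_n$ we also have $\sum_k1/\max\{\psi(k),k\log k\}<\infty$. For this reason we cannot reduce to the case $\psi(k)/(k\log k)\to\infty$, in which the proof in \cite{FH} is carried out.
\end{rem}

\subsection{The size of the densities}

\begin{df}[Exceptional pairs]
We call $(f,x)$ \emph{exceptional} if $J$ is supported on $\Q/\Z$, is even, and satisfies $\sum_{j=0}^{m-1}J(j/m)=0$ for every $m\in\N$.
\end{df}

\begin{thm}\label{size}
Let $f$ be $1$-periodic, of bounded variation and with a jump, and let $x\in\R$.
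\begin{enumerate}
\item[(i)] If $(f,x)$ is not exceptional, then $d_1=1$.
\item[(ii)] In all cases, $d_1>7/10$ and $d_\infty=1$.
\item[(iii)] Let $(f,x)$ be exceptional, and let the support of $J$ be finite with least common denominator $w$. Then $d_r\le1-w^{-r}$ for $1\le r<\infty$. Moreover, $d_1\ge3/4$ provided that at most one prime $p\ge5$ satisfies $p^2\mid w$.
\end{enumerate}
\end{thm}

For finitely many jumps, we therefore have $d_1=1$ if and only if $(f,x)$ is not exceptional. This gives the characterization of upper density $1$ that was left open in \cite[Section 3]{FH}.

\begin{cor}\label{cor}
Let $f$ be $1$-periodic and of bounded variation, and let $x\in[0,1)$. Each of the following holds for almost every $\alpha$.
\begin{itemize}
\item If $f$ has a jump and $\sum1/\psi(k)=\infty$, then both sets in \eqref{sets} have upper density greater than $7/10$. The upper density is $1$ unless $x$ lies in a finite set that depends only on $f$. This set is empty if $f$ has at most three jumps per period.
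\item If $f$ has no jump, then both sets have density $0$ for a suitable $\psi$, depending only on $f$, with $\sum1/\psi(k)=\infty$.
\item If $\sum1/\psi(k)<\infty$, then both sets have density $0$.
\end{itemize}
\end{cor}

\begin{rem}
Let $f=\one_{[1/5,2/5)}-\one_{[3/5,4/5)}$ on $[0,1)$ and $x=0$, one of the examples in \cite[Proposition 3.4]{FH}. Then $J(j/5)$ is the Legendre symbol $(\frac j5)$, and $\Phi_n(t)=(\frac n5)\int_0^tf$. The integral is positive on $(1/5,4/5)$ and vanishes on the rest of $[0,1]$. The best choice in Definition \ref{defd} is thus $\lambda_i=n_i=1$ and $T=4/5$, which gives
\[
d_r=1-\frac14\Big(\frac25\Big)^{r-1}.
\]
For almost every $\alpha$, the set $\{N:S_N\ge\log N(\log\log N)^\kappa\}$ therefore has upper density $0$ for $\kappa>1$, exactly $3/4$ for $1/2<\kappa\le1$, exactly $9/10$ for $1/3<\kappa\le1/2$, and so on.

In particular, the bound $3/4$ in Theorem \ref{size}(iii) is attained. We expect that $d_1\ge3/4$ for every $f$ with a jump, but in that generality we prove only $d_1>7/10$.
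\end{rem}

\section{Prerequisites}

\subsection{Notation}

We use $O$, $\ll$, $\gg$ and $\asymp$ in the usual sense, and $\|y\|$ is the distance from $y$ to $\Z$. The functions of Euler and M\"obius are $\varphi$ and $\mu$. The upper density of $\mathcal A\subseteq\N$ is $\limsup_{M\to\infty}|\mathcal A\cap[1,M]|/M$, and the lower density is the corresponding limit inferior. For $H\subseteq\T$ we write $J(H)=\sum_{\beta\in H}J(\beta)$.

As $\psi$ is monotone, we have for all integers $m\ge1$ and $L\ge2$
\begin{equation}\label{cond}
\sum_{k}\frac{k^{m-1}}{\psi(k)^m}<\infty\quad\Longleftrightarrow\quad\sum_j\Big(\frac{L^j}{\psi(L^j)}\Big)^m<\infty .
\end{equation}
Convergence for one $m$ implies $k/\psi(k)\to0$, and hence convergence for all larger $m$.

\subsection{Continued fractions}

The following facts can be found in \cite{RS}. Let $\alpha=[0;a_1,a_2,\dots]$ be irrational with convergents $p_k/q_k$, where $q_{-1}=0$, $q_0=1$ and $q_{k+1}=a_{k+1}q_k+q_{k-1}$. Then $q_k\ge2^{(k-1)/2}$ and
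\begin{equation}\label{approx}
\frac1{a_{k+1}+2}\le(-1)^kq_k(q_k\alpha-p_k)\le\frac1{a_{k+1}}.
\end{equation}
For almost every $\alpha$, the quotient $(\log q_k)/k$ tends to a positive constant.

The integers $0\le N<q_K$ correspond bijectively to their Ostrowski expansions $N=\sum_{k<K}b_kq_k$. Here $0\le b_0<a_1$, $0\le b_k\le a_{k+1}$, and $b_k=0$ whenever $b_{k+1}=a_{k+2}$. In particular, $\sum_{j<k}b_jq_j<q_k$ for all $k$.

When $\alpha$ is random, it is uniform on $[0,1)$, and $\F_k=\sigma(a_1,\dots,a_k)$. The \emph{cylinder} $I(a_1,\dots,a_k)$ is the set of $\alpha$ with these first partial quotients. We call $k$ its depth and $q_k$ its denominator. Up to rational points, it is an interval of length $1/(q_k(q_k+q_{k-1}))$ with one endpoint at $p_k/q_k$. The part of it on which $a_{k+1}=a$ has length
\begin{equation}\label{cyl}
\frac1{(aq_k+q_{k-1})((a+1)q_k+q_{k-1})},
\end{equation}
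so that $\PP[a_{k+1}=a\mid\F_k]\le2/a^2$. Two cylinders are nested or disjoint. Every reduced fraction in $(0,1)$ has exactly two finite expansions, one of even and one of odd length.

\section{The exact upper density}

Replacing $f$ by $-f$ exchanges the sets in \eqref{sets} and preserves $d_r$, so we treat only the first set. We may assume that $x=0$ and $\int_0^1f=0$. We may also assume that $f$ is right-continuous, since this changes the sums for only countably many $\alpha$. After multiplying $f$ and $\psi$ by the same positive constant, the Stieltjes measure $\nu=\mathrm df$ on $\T$ has total variation at most $1$. We write $S_N=S_N(f,\alpha,0)$.

\subsection{Heuristic of the proof}

Each Ostrowski digit $b_k$ of $N$ contributes about $(-1)^ka_{k+1}\Phi_{(-1)^kq_k}(b_k/a_{k+1})$ to $S_N$. For random $N$, the ratios $b_k/a_{k+1}$ behave like independent uniform variables. Among the first $K$ partial quotients, $r(\psi)$ are of size $\psi(K)$ for infinitely many $K$, whereas $r(\psi)+1$ are so only finitely often. Criteria of this kind are familiar from trimmed sums, see Mori \cite{mori} and Aaronson and Nakada \cite{AN}. We show that the parities, sizes and profiles of the large partial quotients can be prescribed, which produces the supremum $d_r$.

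The other partial quotients can add up to order $K\log K$ (compare \cite{DV}), which may exceed $\psi(K)$. We therefore need cancellation between their contributions. It comes from pairing the two continued fraction expansions of each rational number.

\subsection{Preparatory lemmas}

For $n\in\Z$ and $k\ge0$, put
\[
F_n(t):=\int_\T\big(B(t-n\beta)-B(n\beta)\big)\,\mathrm d\nu(\beta),\qquad \phi_k:=(-1)^kF_{(-1)^kq_k}.
\]
The functions $F_n$ and $\Phi_n$ are $1$-periodic, vanish at $0$, and have supremum norm and Lipschitz constant at most $1$. As $B$ is even, $F_{-n}(t)=F_n(-t)$ and $\Phi_{-n}(t)=\Phi_n(-t)$.

The first lemma is a version of Ostrowski's classical evaluation of sawtooth sums \cite{ostr}. For piecewise smooth $f$ and one dominant partial quotient, the profile also appears in \cite{FH2}.

\begin{lem}\label{expansion}
If $N=\sum_{k<K}b_kq_k$ is an Ostrowski expansion, then, with an absolute implied constant,
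\[
S_N=\sum_{k<K}a_{k+1}\phi_k\Big(\frac{b_k}{a_{k+1}}\Big)+O(K).
\]
\end{lem}

\begin{proof}
We have $f(y)=-\int s(y-\beta)\,\mathrm d\nu(\beta)$, since both sides are right-continuous with mean $0$ and derivative $\nu$. Fix $k$ and write $p,q,a,b,\epsilon$ for $p_k,q_k,a_{k+1},b_k,(-1)^k$. Let $N'=\sum_{j<k}b_jq_j<q$. It suffices to show that, uniformly in $\beta$,
\begin{equation}\label{block}
\sum_{n=N'+1}^{N'+bq}s(n\alpha-\beta)=a\int_0^{b/a}s(\epsilon t-q\beta)\,\mathrm dt+O(1).
\end{equation}
Indeed, $B'=-s$ shows that the main term equals $-\epsilon a\big(B(b/a-\epsilon q\beta)-B(\epsilon q\beta)\big)$.

Let $0\le u<b$ and $N'+uq<n\le N'+(u+1)q$. By \eqref{approx}, we have $|n(q\alpha-p)-\epsilon u/a|\le2/a$. Thus $n\alpha$ lies between the two numbers $np/q+(\epsilon u\pm2)/(aq)$. The function $s(y)-y$ is non-increasing, $np$ runs through all residues modulo $q$, and $\sum_{j=0}^{q-1}s(y+j/q)=s(qy)$. Therefore
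\[
s\Big(\frac{\epsilon u+2}a-q\beta\Big)-\frac4a\le\sum_{n=N'+uq+1}^{N'+(u+1)q}s(n\alpha-\beta)\le s\Big(\frac{\epsilon u-2}a-q\beta\Big)+\frac4a .
\]
We sum over $u<b\le a$ and compare the outer sums with integrals. Since $s$ has bounded variation on a period, this gives \eqref{block}.
\end{proof}

Next we compare $F_q$ with $\Phi_q$, using a quantitative form of Wiener's lemma. Let $\rho(q):=\|F_q-\Phi_q\|_\infty=\|F_{-q}-\Phi_{-q}\|_\infty$.

\begin{lem}\label{wiener}
We have $\sum_{q\le Q}\rho(q)\ll Q\sqrt{\omega(1/Q)}$ for $Q\ge1$. For all $n\in\Z$, $\epsilon\in\{\pm1\}$ and $\eta>0$, the set $\{q\in\N:\|F_{\epsilon q}-\Phi_n\|_\infty<\eta\}$ has positive lower density.
\end{lem}

\begin{proof}
Let $\nu_c$ be the non-atomic part of $\nu$, so that $\widehat{\nu_c}(h)=2\pi ih\widehat{f_c}(h)$ for $h\ne0$. Parseval's identity and the bounded variation of $f_c$ give
\[
\sum_{1\le h\le H}|\widehat{\nu_c}(h)|^2\ll H^2\int_0^1\Big|f_c\Big(y+\frac1{2H}\Big)-f_c(y)\Big|^2\mathrm dy\ll H\omega(1/H).
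\]
The Fourier series
\begin{equation}\label{fourier}
B(y)=\frac1{12}-\sum_{m\ge1}\frac{\cos2\pi my}{2\pi^2m^2}=\sum_{m\ge1}\frac{\sin^2\pi my}{\pi^2m^2}
\end{equation}
shows that $\rho(q)\le\sum_{m\ge1}|\widehat{\nu_c}(mq)|/m^2$. By Cauchy--Schwarz, $\sum_{q\le Q}|\widehat{\nu_c}(mq)|\ll Q\sqrt{m\,\omega(1/Q)}$, and the first claim follows.

In particular, $\rho(q)<\eta/2$ outside a set of density $0$. Since $J$ is summable, we have $\|\Phi_{\epsilon q}-\Phi_n\|_\infty<\eta/2$ as soon as $\|(\epsilon q-n)\beta\|$ is small enough for all $\beta$ in a suitable finite set. These $q$ form a shifted Bohr set, which has bounded gaps.
\end{proof}

\subsection{The small partial quotients}

We use the following standard exponential inequality.

\begin{lem}\label{mart}
Let $1\le n\le K\le A$, and let $X_1,\dots,X_n$ be adapted to a filtration $(\mathcal G_k)$. Assume that $|X_k|\le1$, $\E[X_k\mid\mathcal G_{k-1}]\le C/A$ and $\E[X_k^2\mid\mathcal G_{k-1}]\le C/A$. Then, for $y>0$,
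\[
\PP\Big[\max_{\ell\le n}\sum_{k\le\ell}X_k\ge y\Big]\le e^{2C}(K/A)^y.
\]
\end{lem}

\begin{proof}
Let $u=\log(A/K)\ge0$. From $e^{uX_k}\le1+uX_k+e^uX_k^2$ we get $\E[e^{uX_k}\mid\mathcal G_{k-1}]\le e^{2C/K}$. Now apply the maximal inequality to the positive supermartingale $\exp(u\sum_{k\le\ell}X_k-2C\ell/K)$.
\end{proof}

Fix an integer $r\ge0$. Put $\overline F(q)=\int_0^1F_q$ and, for a given $A$,
\[
Z_k:=(-1)^k\,\overline F(q_k)\,a_{k+1}\one_{\{a_{k+1}\le A\}}.
\]
For $K\le A$, we call $\alpha$ \emph{$(K,A)$-regular} if
\begin{equation}\label{regular}
\sum_{k=1}^K\min\{a_k/A,1\}^2<r+1\qquad\text{and}\qquad\max_{\ell\le K}\Big|\sum_{0\le k<\ell}Z_k\Big|\le(6r+9)A.
\end{equation}
In this case at most $r$ of $a_1,\dots,a_K$ exceed $A$.

\begin{lem}\label{reglem}
The set of $\alpha$ that are not $(K,A)$-regular has measure $O_r((K/A)^{r+1})$.
\end{lem}

\begin{proof}
For the first condition, apply Lemma \ref{mart} with $X_k=\min\{a_k/A,1\}^2$ and $y=r+1$. For the second, define
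\[
V_k:=Z_k\one_{\{a_k\ge2\}}+Z_{k+1}\one_{\{a_{k+1}=1\}},\qquad k\ge1.
\]
The sums $\sum_{1\le k<\ell}V_k$ and $\sum_{0\le k<\ell}Z_k$ differ by at most $3A$. Moreover, $V_k$ is $\F_{k+2}$-measurable, $|V_k|\le2A$ and $\E[V_k^2\mid\F_{k-1}]\ll A$. We claim that
\begin{equation}\label{pairing}
\E[V_k\mid\F_{k-1}]=O(1).
\end{equation}
Fix a cylinder $I=I(a_1,\dots,a_{k-1})$. Within $I$, the events $\{a_k\ge2\}$ and $\{a_{k+1}=1\}$ are the disjoint unions over $m\ge2$ of
\[
I_m'=I(a_1,\dots,a_{k-1},m)\qquad\text{and}\qquad I_m''=I(a_1,\dots,a_{k-1},m-1,1),
\]
respectively. Both cylinders have denominator $q=mq_{k-1}+q_{k-2}$. By \eqref{cyl},
\[
\int_{I'_m}Z_k\,\mathrm d\alpha=(-1)^k\frac{\overline F(q)}{q^2}(\log A+O(1)),\qquad
\int_{I''_m}Z_{k+1}\,\mathrm d\alpha=(-1)^{k+1}\frac{\overline F(q)}{q^2}(\log A+O(1)).
\]
The sum of these integrals is $O(q^{-2})=O(|I_m'|)$. Summing over $m$ proves \eqref{pairing}.

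We now restrict $k$ to a residue class modulo $3$ and apply Lemma \ref{mart} to $\pm V_k/(2A)$, with the filtration $(\F_{k+2})$ along that class. Outside a set of measure $O((K/A)^{r+1})$, all partial sums of $V_k$ in each of the three classes are at most $2(r+1)A$ in absolute value. This gives the second condition.
\end{proof}

\begin{proposition}\label{reduce}
Let $\alpha$ be $(K,A)$-regular, and let $0\le\ell<K$ and $1\le D\le a_{\ell+1}$ be integers. Put $T_\ell=D/a_{\ell+1}$ and $T_k=1$ for $k<\ell$. A uniform random element $N$ of $\{0,\dots,Dq_\ell-1\}$ can be coupled with independent uniform variables $U_0,\dots,U_\ell$ on $[0,1)$ such that
\[
\E\,\Big|S_N-\sum_{k\le\ell,\ a_{k+1}>A}a_{k+1}\phi_k(T_kU_k)\Big|\ll_rA .
\]
\end{proposition}

\begin{proof}
The digit $b_\ell$ is uniform on $\{0,\dots,D-1\}$. Let $k<\ell$ and condition on the digits above $k$. If $b_{k+1}=a_{k+2}$, then $b_k=0$. Otherwise, $\sum_{j\le k}b_jq_j$ is uniform on $\{0,\dots,q_{k+1}-1\}$. We can therefore generate $N$ from the top down by
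\[
b_\ell=\lfloor DU_\ell\rfloor,\qquad b_k=\lfloor U_kq_{k+1}/q_k\rfloor\,\one_{\{b_{k+1}\ne a_{k+2}\}}\quad(k<\ell).
\]
The event $b_{k+1}=a_{k+2}$ has probability at most $q_k/q_{k+2}\le1/a_{k+1}$. Hence $\E|b_k-a_{k+1}T_kU_k|\le2$ for all $k\le\ell$, and Lemma \ref{expansion} gives
\[
\E\,\Big|S_N-\sum_{k\le\ell}a_{k+1}\phi_k(T_kU_k)\Big|\ll K\le A.
\]
The terms with $k<\ell$ and $a_{k+1}\le A$ are independent, with means $Z_k$ and variances at most $a_{k+1}^2$. By \eqref{regular}, their sum has mean $O_r(A)$ and variance $O_r(A^2)$. If $a_{\ell+1}\le A$, the term $k=\ell$ is at most $A$ in absolute value.
\end{proof}

\subsection{A multiple Borel--Bernstein theorem}

For one large partial quotient, a statement like the next one is proved in \cite{FH} with congruence conditions. In \cite{FH2} it is obtained from a theorem of Duffin and Schaeffer for sets of positive lower density and one particular growth rate.

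\begin{lem}\label{BB}
Let $1\le r=r(\psi)<\infty$. For $1\le i\le r$, let $\epsilon_i\in\{\pm1\}$, let $0<u_i<v_i$, and let $\mathcal A_i\subseteq\N$ have positive lower density. Then, for almost every $\alpha$, there are infinitely many powers $K$ of $16$ for which one can find $k_1<\dots<k_r<K$ with $q_{k_r+1}\le e^K$ and
\begin{equation}\label{hit}
(-1)^{k_i}=\epsilon_i,\qquad q_{k_i}\in\mathcal A_i,\qquad u_i\le\frac{a_{k_i+1}}{\psi(K)}\le v_i\qquad(1\le i\le r).
\end{equation}
\end{lem}

\begin{proof}
Since $\sum_{q\le Q}q/\varphi(q)\ll Q$, we can shrink the sets $\mathcal A_i$, keeping their lower densities positive, so that $\varphi(q)\gg q$ on them. Implied constants may depend on the data of the lemma.

Put $Q_j=\exp(16^j)$ and $K_j=16^{j+r+1}$. Let $E_j$ be the event that \eqref{hit} holds with $K=K_j$ for some indices satisfying $Q_{j+i}\le q_{k_i}\le Q_{j+i}^2$. We consider only large $j$ with $\psi(K_j)\le K_j^2$. By \eqref{cond}, the sum of $(K_j/\psi(K_j))^r$ over these $j$ diverges, and $K_j\le\psi(K_j)$. For such $j$, any index $k_i$ as above satisfies $q_{k_i+1}\le Q_{j+i}^3\le e^{3K_j/16}$, and hence $k_i<K_j$. It thus suffices to show that infinitely many of these $E_j$ occur.

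Fix $j$ and $i$, and write $K=K_j$, $\Psi=\psi(K)$ and $Q=Q_{j+i}$. Let $I$ be a cylinder with denominator at most $Q_{j+i-1}^3$, so that $|I|\ge\frac12Q^{-3/8}$. Let $X$ count the indices $k$ with $Q\le q_k\le Q^2$ that satisfy the $i$-th set of conditions in \eqref{hit}. For $q\in\mathcal A_i\cap[Q,Q^2]$, the number of reduced fractions $p/q$ in the interior of the interval $I$ is
\[
\varphi(q)|I|+O(\sqrt q)\gg q|I|.
\]
Each has an expansion of the required parity, whose cylinder is contained in $I$. By \eqref{cyl}, the next partial quotient lies in $[u_i\Psi,v_i\Psi]$ on a part of that cylinder of length $\gg1/(q^2\Psi)$. Therefore
\[
\E[X\mid I]\gg\frac1\Psi\sum_{q\in\mathcal A_i\cap[Q,Q^2]}\frac1q\gg\frac{\log Q}\Psi\gg\frac K\Psi .
\]
Whether $k$ is counted by $X$ is decided by $\F_{k+1}$. Given $\F_{k+1}$, each later index is counted with probability $O(1/\Psi)$, and only indices below $K$ can be counted. Thus $\E[X^2\mid I]\le(1+O(K/\Psi))\E[X\mid I]$, and Cauchy--Schwarz yields $\PP[X\ge1\mid I]\gg K/\Psi$.

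Stopping after the first index that is counted, we see that $I\cap\{X\ge1\}$ is a disjoint union of cylinders with denominators at most $Q_{j+i}^3$. We can therefore iterate over $i=1,\dots,r$. For every cylinder $I$ with denominator at most $Q_j^3$, this gives
\begin{equation}\label{condprob}
\PP[E_j\mid I]\gg(K_j/\psi(K_j))^r.
\end{equation}

Let $\tau_j=\min\{k:q_k>Q_j^2\}$. This is a stopping time, the atoms of $\F_{\tau_j}$ are cylinders, and $E_j\in\F_{\tau_{j+r}}$. Almost surely $\log q_{k+1}\sim\log q_k$, so $q_{\tau_j}\le Q_j^3$ for all large $j$. By \eqref{condprob}, the series $\sum_j\PP[E_j\mid\F_{\tau_j}]$ diverges almost surely along our $j$ in some fixed residue class modulo $r$. L\'evy's conditional Borel--Cantelli lemma \cite[Section 12.15]{will} states that adapted events occur infinitely often almost everywhere on the set where their successive conditional probabilities have infinite sum. This completes the proof.
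\end{proof}

\subsection{Proof of Theorem \ref{main}}

The small parameters $\varepsilon,\eta,\delta$ below run through countable sets, so only countably many null sets are discarded.

\medskip\noindent\emph{The lower bound for finite $r$.} We may assume that $r\ge1$. Let $\varepsilon>0$. We take nearly optimal parameters in Definition \ref{defd}, multiply the $\lambda_i$ by a large constant, and perturb them to be non-zero. The resulting variable $Y=\sum_{i<r}\lambda_i\Phi_{n_i}(U_i)+\lambda_r\Phi_{n_r}(TU_r)$ satisfies $\PP[Y>2]>d_r-\varepsilon$.

Let $0<\eta<\frac12\min|\lambda_i|$. By Lemma \ref{wiener}, we may apply Lemma \ref{BB} with
\[
\epsilon_i=\operatorname{sgn}\lambda_i,\qquad[u_i,v_i]=[|\lambda_i|-\eta,|\lambda_i|+\eta],\qquad\mathcal A_i=\{q:\|F_{\epsilon_iq}-\Phi_{n_i}\|_\infty<\eta\}.
\]
Put $A=\eta\psi(K)$. By \eqref{cond}, Lemma \ref{reglem} and the Borel--Cantelli lemma, almost every $\alpha$ is $(K,A)$-regular for all large powers $K$ of $2$.

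Take a large $K$ provided by Lemma \ref{BB}. The $r$ numbers $a_{k_i+1}$ exceed $A$, and by regularity no others among $a_1,\dots,a_K$ do. Furthermore,
\[
\|a_{k_i+1}\phi_{k_i}-\psi(K)\lambda_i\Phi_{n_i}\|_\infty\ll\eta\psi(K),
\]
where implied constants depend only on $r$ and the $\lambda_i$. We use Proposition \ref{reduce} with $\ell=k_r$ and $D=\lceil Ta_{\ell+1}\rceil$. Replacing $T_\ell$ by $T$ costs $O(1)$. Thus a uniform $N<Dq_\ell$ can be coupled with $Y$ so that $\E|S_N-\psi(K)Y|\ll\eta\psi(K)$. Markov's inequality gives
\[
\PP[S_N\ge\psi(K)]\ge d_r-\varepsilon-O(\eta).
\]
Since $Dq_\ell\le e^K$, we have $\psi(K)\ge\psi(\log N)$ for $1\le N<Dq_\ell$. Also $Dq_\ell\to\infty$ as $K\to\infty$. Letting $\eta\to0$ and then $\varepsilon\to0$ proves the lower bound.

\medskip\noindent\emph{The lower bound for $r=\infty$.} Fix $m\in\N$ and put
\[
\psi_1(u)=\max\{\psi(u),u\},\qquad\sigma(u)=1+\sum_{j\ge0,\ 2^j\le u}\Big(\frac{2^j}{\psi_1(2^j)}\Big)^m,\qquad\tilde\psi=\psi_1\sigma^{1/m}.
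\]
Then $\tilde\psi\ge\psi$ is non-decreasing, and $\sigma(u)\to\infty$ by \eqref{cond}. The Abel--Dini theorem shows that $\sum_j(2^j/\tilde\psi(2^j))^m$ diverges and that $\sum_j(2^j/\tilde\psi(2^j))^{m+1}$ converges. Hence $r(\tilde\psi)=m$, and the upper density for $\psi$ is at least $d_m$. Now let $m\to\infty$.

\medskip\noindent\emph{The upper bound.} Assume $r<\infty$ and \eqref{dini}, and let $\delta>0$. Splitting into the ranges $e^{2k}\le q<e^{2k+2}$ and using Lemma \ref{wiener}, we find
\[
\sum_{q\ge1}\frac{\rho(q)}{q\,\psi(\frac12\log q)}\ll\sum_{k\ge0}\frac{\sqrt{\omega(e^{-k})}}{\psi(k)}<\infty .
\]
For almost every $\alpha$, the Borel--Cantelli lemma gives $\|q\alpha\|\ge\rho(q)/(\delta q\psi(\frac12\log q))$ for all large $q$. By \eqref{approx},
\begin{equation}\label{contpart}
a_{k+1}\rho(q_k)\le\delta\,\psi(\tfrac12\log q_k)\qquad\text{for all large }k.
\end{equation}

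Let $M$ be large and put $\Psi=\psi(\frac12\log M)$. Let $K$ be the least power of $2$ with $M<q_K$, and let $A=\delta\psi(K/16)$. From $q_{K/2}\le M$ we get $K\le8\log M$, so $A\le\delta\Psi$. As before, almost every $\alpha$ is $(K,A)$-regular once $M$ is large.

Let $M=\sum_{k<K}D_kq_k$ be the Ostrowski expansion of $M$, and put $M_\ell=\sum_{k>\ell}D_kq_k$. Then $\{0,\dots,M-1\}$ is the disjoint union of the blocks
\[
\mathcal B_\ell=\{M_\ell+N':0\le N'<D_\ell q_\ell\}.
\]
The blocks with $q_{\ell+1}\le M/K$ together have at most $M/K$ elements. Let $\mathcal B_\ell$ be any other non-empty block. The digits of $M_\ell+N'$ are those of $N'$ up to position $\ell$, and are $D_k$ for $k>\ell$. Since $\sum_{k>\ell}D_k\le M/q_{\ell+1}<K$, Lemma \ref{expansion} gives $S_{M_\ell+N'}=S_{N'}+O(K)$.

At most $r$ indices $k\le\ell$ satisfy $a_{k+1}>A$. They have $q_k\le M$, and \eqref{contpart} applies to them because $A\to\infty$. By Proposition \ref{reduce}, a uniform $N\in\mathcal B_\ell$ can therefore be coupled with
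\[
Y=\sum_{k\le\ell,\ a_{k+1}>A}(-1)^ka_{k+1}\Phi_{(-1)^kq_k}(T_kU_k)
\]
so that $\E|S_N-Y|\ll_r\delta\Psi$. This sum has at most $r$ terms and at most one $T_k$ differs from $1$, so $\PP[Y>0]\le d_r$. Hence $\PP[S_N\ge\Psi]\le d_r+O_r(\delta)$. As $\psi(\log N)\ge\Psi$ for $N\ge\sqrt M$, summing over the blocks yields
\[
\frac1M\big|\{1\le N<M:S_N\ge\psi(\log N)\}\big|\le d_r+O_r(\delta)+\frac1K+\frac1{\sqrt M}.
\]
We let $M\to\infty$ and then $\delta\to0$. \qed

\section{The size of the densities}

Let $((y))=s(y)$ for $y\notin\Z$ and $((y))=0$ for $y\in\Z$. We use Davenport's theorem \cite{dav} that
\begin{equation}\label{dav}
\sum_{m=1}^\infty\frac{\mu(m)}m((my))=-\frac1\pi\sin2\pi y\qquad\text{uniformly in }y\in\R.
\end{equation}

\subsection{Proof of Theorem \ref{size}(i)}

Assume that $d_1<1$. We show that $(f,x)$ is exceptional.

Let $\Gamma\subseteq\T$ be the group generated by the support of $J$, with the discrete topology, and let $\widehat\Gamma=\operatorname{Hom}(\Gamma,\T)$ be its compact dual. The maps $\beta\mapsto n\beta$, $n\in\Z$, form a subgroup that separates the points of $\Gamma$, so they are dense in $\widehat\Gamma$. For $g\in\widehat\Gamma$, define $\Phi_g$ by replacing $n\beta$ with $g\beta$ in Definition \ref{defd}. Then $\Phi_g$ is a uniform limit of functions $\Phi_n$, and hence $\PP[\pm\Phi_g(TU_1)>0]\le d_1<1$ for all $0<T\le1$. It follows that the right derivative
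\begin{equation}\label{deriv}
\Phi_g'(0+)=\sum_\beta J(\beta)((g\beta))+\tfrac12J(\ker g)
\end{equation}
vanishes. Using this for $g$ and $-g$, we obtain
\begin{equation}\label{two}
\sum_\beta J(\beta)((g\beta))=0\quad\text{and}\quad J(\ker g)=0\qquad\text{for all }g\in\widehat\Gamma .
\end{equation}
The first identity and \eqref{dav} give $\sum_\beta J(\beta)\sin2\pi n\beta=0$ for all $n$, so $J$ is even. The second, with $g\beta=m\beta$, gives $\sum_{j=0}^{m-1}J(j/m)=0$. In particular, $J(0)=0$.

To exclude irrational points, we first show that $J(H)=0$ for every subgroup $H$ of $\Gamma$. Applying \eqref{two} to the multiples of $g$ and using M\"obius inversion, we find
\begin{equation}\label{order}
J(\{\beta\in\Gamma:g\beta\text{ has order }m\})=0\qquad(g\in\widehat\Gamma,\ m\in\N).
\end{equation}
Choose $g$ according to the Haar measure of the annihilator of $H$. If $\beta$ has finite order $h$ in $\Gamma/H$, then $g\beta$ is uniform on $\frac1h\Z/\Z$. If it has infinite order, then $g\beta$ is uniform on $\T$. Let $J_h$ be the sum of $J(\beta)$ over all $\beta$ of order $h$ in $\Gamma/H$. Averaging \eqref{order} gives $\varphi(m)\sum_{h:\,m\mid h}J_h/h=0$. We multiply by $\mu(m)/\varphi(m)$ and sum over $m$. The double series converges absolutely, because $h$ has at most $h$ divisors. The result is $J(H)=J_1=0$.

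Now let $\beta\in\Gamma$ be irrational. Taking $H=m\beta\Z$ gives $\sum_{k\in m\Z}J(k\beta)=0$ for all $m\in\N$. By inclusion--exclusion, the sum of $J(k\beta)$ over all $k\in\Z$ coprime to $P!$ vanishes. Letting $P\to\infty$ leaves $J(\beta)+J(-\beta)=0$. As $J$ is even, $J(\beta)=0$. \qed

\subsection{Proof of Theorem \ref{size}(ii)}

By (i), we may assume that $J$ is even. Put $c(n)=\sum_\beta J(\beta)\cos2\pi n\beta$. Then \eqref{fourier} gives
\begin{equation}\label{even}
\pi^2\Phi_n(t)=\sum_{m\ge1}c(mn)\frac{\sin^2\pi mt}{m^2}.
\end{equation}
Since $J$ defines a non-zero even atomic measure, the bounded sequence $(c(n))_{n\ge1}$ is not identically zero. The numbers $d_r$ are unchanged if $J$ is multiplied by a non-zero constant, so we may assume that $\sup_{n\ge1}|c(n)|=\sup_{n\ge1}c(n)=1$. Given $\eta>0$, choose $n$ with $c(n)>1-\eta$. Then
\begin{equation}\label{lower}
\pi^2\Phi_n(t)\ge2\sin^2\pi t-\sum_{m\ge1}\frac{\sin^2\pi mt}{m^2}-\eta=G(t)-\eta\qquad(0\le t\le1),
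\end{equation}
where $G(t)=2\sin^2\pi t-\frac{\pi^2}2t(1-t)$. The function $G$ is symmetric about $1/2$. It increases on $[1/5,1/2]$, since there $\sin2\pi t\ge1-2t$ and $G'(t)=2\pi\sin2\pi t-\frac{\pi^2}2(1-2t)$. Moreover,
\[
G\Big(\frac3{13}\Big)=1-\sin\frac\pi{26}-\frac{15\pi^2}{169}>1-0.121-0.877>0 .
\]
For some $t_0<3/13$ and small $\eta$, we thus have $\Phi_n>0$ on $[t_0,1-t_0]$. The choice $T=1-t_0$ gives
\[
d_1\ge\frac{1-2t_0}{1-t_0}>\frac7{10}.
\]
For $\eta<1/3$, equation \eqref{even} also gives $2\pi^2\int_0^1\Phi_n\ge2-\eta-\pi^2/6>0$. By the law of large numbers, $\PP[\Phi_n(U_1)+\dots+\Phi_n(U_r)>0]\to1$. Hence $d_\infty=1$. \qed

\subsection{Proof of Theorem \ref{size}(iii)}

Here $J(\T)=0$, so each $\Phi_n$ is piecewise linear with corners in $\frac1w\Z$. Its right derivative \eqref{deriv} at $0$ vanishes, so $\Phi_n=0$ on $[0,1/w]$. With probability $w^{-r}$ all of $U_1,\dots,U_r$ lie in this interval, whence $d_r\le1-w^{-r}$.

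For the lower bound, consider the push-forwards $J^{(n)}(\gamma)=\sum_{n\beta=\gamma}J(\beta)$, $n\in\N$. They again satisfy the conditions for being exceptional, and their profiles are among those of $J$. The least common denominator of their support divides $w/\gcd(n,w)$. After finitely many such replacements, we may therefore assume that $J\not\equiv0$ but $J^{(p)}\equiv0$ for every prime $p\mid w$. The hypothesis on $w$ is preserved, and $w>1$ because $J(0)=0$.

\medskip\noindent\emph{Case 1: $w$ is divisible by $p\in\{2,3\}$.} Then $c(m)=0$ whenever $p\mid m$, so these $m$ can be omitted from the sum in \eqref{lower}. For $1/5\le t\le1/3$, we get from \eqref{fourier}
\[
\pi^2\Phi_n(t)\ge2\sin^2\pi t-\pi^2\Big(B(t)-\frac{B(pt)}{p^2}\Big)-\eta\ge2\sin^2\pi t-\frac{\pi^2t}3-\eta .
\]
The right-hand side increases on this interval and exceeds $0.69-0.66-\eta$ at $t=1/5$. Together with \eqref{lower} and symmetry, this shows that $\Phi_n>0$ on $[1/5,4/5]$ for small $\eta$. The choice $T=4/5$ gives $d_1\ge3/4$.

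\medskip\noindent\emph{Case 2: $\gcd(w,6)=1$.} By hypothesis, $w=p^kw'$ with $p$ prime, $k\ge1$, and $w'$ squarefree and coprime to $p$. Among the points in the support of $J$ whose order is divisible by $p^k$, take $\beta$ with the largest order $v$. Suppose that a prime $p'\mid w'$ does not divide $v$. Since $\sum_{j=0}^{p'-1}J(\beta+j/p')=J^{(p')}(p'\beta)=0$, the support then contains a point of order $vp'$, a contradiction. So $v=w$.

Now choose a point of order $w$ at which $|J|$ is largest among all such points. After pushing forward by a unit modulo $w$ and rescaling, we may assume that this point is $1/w$ and that $J(1/w)=1$. The points $2/w$ and $3/w$ also have order $w$, so $|J(2/w)|,|J(3/w)|\le1$. The function $\Phi_1$ vanishes on $[0,1/w]$, and its slope jumps by $J(j/w)$ at $j/w$. Therefore
\[
w\Phi_1(2/w)=1,\qquad w\Phi_1(3/w)=2+J(2/w)\ge1,\qquad w\Phi_1(4/w)=3+2J(2/w)+J(3/w)\ge0 .
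\]
Thus $\Phi_1>0$ on $(1/w,4/w)$, and $T=4/w$ gives $d_1\ge3/4$. \qed

\subsection{Proof of Corollary \ref{cor}}

Suppose that $f$ has a jump. In view of Theorems \ref{main} and \ref{size}, we only need to count the exceptional starting points. If $(f,x)$ and $(f,x')$ are exceptional, the jumps of $f$ are invariant under the reflections in $x$ and $x'$, and hence under translation by $2(x-x')$. Only finitely many translations of $\T$ preserve a non-zero summable function, so there are only finitely many such $x'\in[0,1)$. Moreover, an exceptional $J\not\equiv0$ is even and satisfies $J(0)=J(1/2)=J(\T)=0$, so its support has at least four points.

If $f$ has no jump, then $d_1=0$, and we apply Theorem \ref{main} to the function $\psi$ of Remark \ref{step} with $r=1$. The last statement is the case $r(\psi)=0$ of Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{AN} J. Aaronson and H. Nakada, Trimmed sums for non-negative, mixing stationary processes, \emph{Stochastic Process. Appl.} 104 (2003), 173--192.
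\bibitem{borda} B. Borda, On the distribution of Sudler products and Birkhoff sums for the irrational rotation, arXiv:2104.06716.
\bibitem{dav} H. Davenport, On some infinite series involving arithmetical functions (II), \emph{Quart. J. Math. Oxford} 8 (1937), 313--320.
\bibitem{DV} H. G. Diamond and J. D. Vaaler, Estimates for partial sums of continued fraction partial quotients, \emph{Pacific J. Math.} 122 (1986), 73--82.
\bibitem{DS} D. Dolgopyat and O. Sarig, No temporal distributional limit theorem for a.e.\ irrational translation, \emph{Ann. H. Lebesgue} 1 (2018), 127--148.
\bibitem{FH} L. Fr\"uhwirth and M. Hauke, On the metric upper density of Birkhoff sums for irrational rotations, arXiv:2303.15992.
\bibitem{FH2} L. Fr\"uhwirth and M. Hauke, On Birkhoff sums that satisfy no temporal distributional limit theorem for almost every irrational, \emph{Ann. H. Lebesgue} 7 (2024), 251--265.
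\bibitem{hauke} M. Hauke, Metric density results for the value distribution of Sudler products, \emph{Proc. Amer. Math. Soc.} 151 (2023).
\bibitem{lub} D. S. Lubinsky, The size of $(q;q)_n$ for $q$ on the unit circle, \emph{J. Number Theory} 76 (1999), 217--247.
\bibitem{mori} T. Mori, The strong law of large numbers when extreme terms are excluded from sums, \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976), 189--194.
\bibitem{ostr} A. Ostrowski, Bemerkungen zur Theorie der Diophantischen Approximationen, \emph{Abh. Math. Sem. Univ. Hamburg} 1 (1922), 77--98.
\bibitem{RS} A. M. Rockett and P. Sz\"usz, \emph{Continued Fractions}, World Scientific, 1992.
\bibitem{will} D. Williams, \emph{Probability with Martingales}, Cambridge University Press, 1991.
\end{thebibliography}
\end{document}
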